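\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title{Splitting maximal Cohen-Macaulay modules without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra proved that over an $F$-finite strongly $F$-regular local ring, one fixed iterate of Frobenius turns every minimal generator of every maximal Cohen-Macaulay module into the generator of a free summand. We give a simpler proof, in which the canonical module and its duality theory are replaced by a single formula that serves all modules at once. Over a complete ring the proof also covers big Cohen-Macaulay modules.
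\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p>0$. For an $R$-module $M$ and an integer $e\geq 1$, write $F^e_*M$ for the group $M$ with the action $r\cdot F^e_*m=F^e_*(r^{p^e}m)$. We assume that $R$ is $F$-finite, meaning that $F_*R$ is finitely generated. Such a ring is strongly $F$-regular when every nonzero $r\in R$ admits, for some $e\geq 1$, an $R$-linear map $F^e_*R\to R$ taking $F^e_*r$ to $1$. In this definition the exponent depends on the element. The subject of this article is a theorem of Polstra \cite{Polstra} in which the exponent depends on the ring alone.

\begin{Theoremx}[Polstra]\label{main}
Let $(R,\fm,k)$ be an $F$-finite strongly $F$-regular local ring. For some $e_0\geq 1$, the module $F^{e_0}_*M$ has a direct summand isomorphic to $R$ whenever $M$ is a nonzero finitely generated maximal Cohen-Macaulay $R$-module.
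\end{Theoremx}

We prove the theorem in its sharper form \cite[Theorem~3.1]{Polstra}, where the summand is generated by any prescribed minimal generator of $M$; see Theorem~\ref{generators}.

The only earlier proof we know is Polstra's. It dualizes a presentation of the canonical dual of $M$ to embed $M$ in $\omega_R^{\oplus n}$ with maximal Cohen-Macaulay cokernel. A vanishing of $\Tor$ shows that the embedding stays injective modulo a system of parameters. Chevalley's lemma is then applied to a chain of splitting submodules of $\omega_R$.

We keep Polstra's use of completion and Chevalley's lemma, though we need the lemma only for ideals. The homological part of the argument is removed. If $A\subseteq R$ is a Noether normalization, then the kernel of multiplication $R\otimes_AR\to R$ is a minimal prime, so it kills a nonzero tensor $\sum a_i\otimes b_i$. For any $R$-module $M$, this tensor converts an $A$-linear map $\lambda\colon M\to A$ into an $R$-linear map
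\[
f\colon M\to R,\qquad f(m)=\sum_i\lambda(b_im)\,a_i.
\]
We can take the $a_i$ to be a basis of $R$ over $A$ and $b_1$ to be a nonzero element of $A$. If $\lambda(\eta)=1$, the first coordinate of $f(\eta)$ is then $b_1$, whatever $M$ and $\eta$ may be. This is the source of the uniformity.

\section{Preliminary results and notation}

We use the following standard facts.
\begin{enumerate}
\item[(a)] An $F$-finite strongly $F$-regular local ring is a Cohen-Macaulay domain, and its completion is again $F$-finite and strongly $F$-regular; see \cite{HHstrong} and \cite[Section~1]{SmithZhang}.
\item[(b)] A complete local domain $R$ containing a field is module-finite over a power series subring $A=k[[x_1,\ldots,x_d]]$ \cite[Theorem~29.4]{Matsumura}. Finitely generated maximal Cohen-Macaulay $R$-modules are free over $A$, by the Auslander-Buchsbaum formula \cite[Theorem~19.1]{Matsumura}.
\item[(c)] (Chevalley's lemma.) If a descending chain of ideals in a complete local ring has zero intersection, then every power of the maximal ideal contains a member of the chain \cite[Lemma~7]{Chevalley}.
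\end{enumerate}

The splitting ideals of $R$, studied in \cite{AberbachEnescu,Yao}, are
\[
I_e=\{r\in R\mid \psi(F^e_*r)\in\fm\text{ for all }\psi\in\Hom_R(F^e_*R,R)\}.
\]
They are ideals because $\psi$ can be precomposed with multiplication by any element of $F^e_*R$. As $R$ is local, $r\notin I_e$ means that $\psi(F^e_*r)=1$ for some $\psi$. The first lemma is well known.

\begin{lemma}\label{small}
Let $(R,\fm,k)$ be a complete $F$-finite strongly $F$-regular local ring. Then every power of $\fm$ contains some $I_e$.
\end{lemma}

\begin{proof}
Strong $F$-regularity says that $\bigcap_e I_e=0$. In particular some iterate of Frobenius splits, so Frobenius itself has a splitting $\sigma\colon F_*R\to R$. If $\psi(F^e_*r)=1$, then $\sigma\circ F_*\psi$ takes $F^{e+1}_*r$ to $1$. Thus $I_{e+1}\subseteq I_e$, and (c) applies.
\end{proof}

The second lemma supplies the tensor. It holds in any characteristic.

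\begin{lemma}\label{tensor}
Let $A\subseteq R$ be Noetherian domains with $R$ free of finite rank over $A$. There are an $A$-basis $a_1,\ldots,a_n$ of $R$ and elements $b_1,\ldots,b_n\in R$, with $0\neq b_1\in A$, such that in $R\otimes_AR$
\begin{equation}\label{swap}
\sum_i a_i\otimes rb_i=\sum_i ra_i\otimes b_i\qquad\text{for all }r\in R.
\end{equation}
\end{lemma}

\begin{proof}
The ring $R\otimes_AR$ is module-finite over $A$, and the kernel $\Delta$ of multiplication $R\otimes_AR\to R$ is a prime lying over $(0)\subseteq A$. By incomparability $\Delta$ is a minimal prime, hence an associated prime, so $\Delta\delta=0$ for some $\delta\neq0$. Write $\delta=\sum a_i\otimes b_i$, where the $a_i$ are a basis numbered so that $b_1\neq 0$. Since $R$ is a domain integral over $A$, there is an $s\in R$ with $0\neq sb_1\in A$. Replacing $\delta$ by $(1\otimes s)\delta$, we may assume $0\neq b_1\in A$. Equation \eqref{swap} holds because $1\otimes r-r\otimes 1\in\Delta$.
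\end{proof}

The annihilator of $\Delta$ is a classical object. Its image in $R$ is the Noether different, which has long been used to annihilate cohomology uniformly in the module; see \cite[Chapter~6]{Yoshino} and \cite[Section~3]{IyengarTakahashi}. Our use of $\delta$ is modeled on those arguments. They need generic separability to make the different nonzero. We never multiply $\delta$ out, so any Noether normalization will do. The passage from $A$-linear to $R$-linear functionals also occurs, in qualitative form, in Hochster's theory of solid modules \cite[Section~2]{Hochster}.

\section{Main results}

\begin{theorem}\label{generators}
Let $(R,\fm,k)$ be an $F$-finite strongly $F$-regular local ring. There is an $e_0\geq 1$ with the following property: for every finitely generated maximal Cohen-Macaulay $R$-module $M$ and every $\eta\in M\setminus\fm M$, some $R$-linear map $F^{e_0}_*M\to R$ takes $F^{e_0}_*\eta$ to $1$.
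\end{theorem}

\begin{proof}
The conclusion says that evaluation at $F^{e_0}_*\eta$ is a surjection $\Hom_R(F^{e_0}_*M,R)\to R$. Since $F^{e_0}_*M$ is finitely generated with completion $F^{e_0}_*\widehat M$, this can be checked after completing. By (a) we may therefore assume that $R$ is complete.

Choose $A\subseteq R$ as in (b), with maximal ideal $\fn$. By (a) and (b), $R$ is free over $A$, so we may take $a_i$ and $b_i$ as in Lemma~\ref{tensor}. Choose $N$ with $b_1\notin\fn^N$. The ideal $\fn^NR$ contains a power of $\fm$, so Lemma~\ref{small} gives an $e_0$ with
\[
I_{e_0}\subseteq \fn^NR=\fn^Na_1\oplus\cdots\oplus\fn^Na_n.
\]

Now let $M$ and $\eta$ be given. As $M$ is free over $A$ and $\eta\notin\fn M$, there is an $A$-linear map $\lambda\colon M\to A$ with $\lambda(\eta)=1$. Define
\[
f\colon M\to R,\qquad f(m)=\sum_i\lambda(b_im)\,a_i.
\]
Applying the map $a\otimes b\mapsto\lambda(bm)a$ to \eqref{swap} gives $f(rm)=rf(m)$, so $f$ is $R$-linear. The coefficient of $a_1$ in $f(\eta)$ is $\lambda(b_1\eta)=b_1\notin\fn^N$. Hence $f(\eta)\notin I_{e_0}$, and some $R$-linear $\psi\colon F^{e_0}_*R\to R$ takes $F^{e_0}_*f(\eta)$ to $1$. The required map is $\psi\circ F^{e_0}_*f$.
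\end{proof}

Theorem~\ref{main} follows, since a nonzero finitely generated module has an element outside $\fm M$ and a surjection onto $R$ splits.

The two proofs are related as follows. The module $\Hom_A(R,A)$ is a canonical module for $R$, and $f$ factors through the map $\Hom_A(R,A)\to R$ given by $w\mapsto\sum w(b_i)a_i$. Our argument uses neither this factorization nor any property of canonical modules.

Once $R$ is complete, the hypotheses on $M$ serve only to produce $\lambda$. This lets us drop finite generation. Recall that $M$ is a balanced big Cohen-Macaulay module if $M\neq\fm M$ and every system of parameters of $R$ is a regular sequence on $M$.

\begin{corollary}\label{big}
Let $(R,\fm,k)$ be a complete $F$-finite strongly $F$-regular local ring, and let $e_0$ be the integer chosen in the proof of Theorem~\ref{generators}. If $M$ is a balanced big Cohen-Macaulay $R$-module and $\eta\in M\setminus\fm M$, then some $R$-linear map $F^{e_0}_*M\to R$ takes $F^{e_0}_*\eta$ to $1$.
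\end{corollary}

\begin{proof}
A balanced big Cohen-Macaulay module over a regular local ring is flat \cite[6.7]{HHbig}, so $M$ is flat over $A$. Each $M/\fn^tM$ is then flat, hence free, over the Artinian local ring $A/\fn^t$. An $A$-linear map $M\to A/\fn$ taking $\eta$ to $1$ therefore lifts, one step at a time, to compatible maps $M\to A/\fn^t$. Their limit is a map $M\to A$ taking $\eta$ to a unit. Rescale it to obtain $\lambda$, and finish as in Theorem~\ref{generators}.
\end{proof}

The applications in \cite{Polstra} use only the statement of Theorem~\ref{generators}, so they too can be reached without canonical duality. They include the finiteness of the torsion subgroup of the divisor class group, and Aberbach and Leuschke's theorem that the $F$-signature is positive \cite{AberbachLeuschke}. The latter rests on the following containment, whose deduction we take from \cite{Polstra}.

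\begin{corollary}\label{containment}
With $R$ and $e_0$ as in Theorem~\ref{generators}, $I_{e+e_0}\subseteq\fm^{[p^e]}$ for all $e\geq 1$.
\end{corollary}

\begin{proof}
Given $r\notin\fm^{[p^e]}$, apply the theorem to $M=F^e_*R$ and $\eta=F^e_*r$.
\end{proof}

Corollary~\ref{containment} implies Lemma~\ref{small}. So the step we kept from Polstra's argument, that the splitting ideals tend to zero $\fm$-adically, is itself part of what the theorem asserts.

\end{document}
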